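\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Stable equivalence of handlebody decompositions]{A Short Proof of the Stable Equivalence of Handlebody Decompositions of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakata, Mishina, Ogawa, Ishihara, Koda, Ozawa, and Shimokawa proved that two simple proper decompositions of a closed orientable $3$-manifold into $n$ handlebodies are stably equivalent.
We give a short proof of their theorem.
It uses only the Reidemeister--Singer theorem and elementary piecewise linear topology, involves no handle slides, and treats all $n\geq 3$ in the same way.
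\end{abstract}

\maketitle

\section{Introduction}

A closed surface that cuts a closed orientable $3$-manifold into two handlebodies defines a \emph{Heegaard splitting}.
Reidemeister~\cite{Reidemeister} and Singer~\cite{Singer} showed that any two splittings of one manifold have a common stabilization.

Similar theorems hold when more handlebodies are allowed.
Koenig~\cite{Koenig} proved one for \emph{trisections}, in which three handlebodies meet pairwise in connected surfaces.
Motivated by polycontinuous patterns in block copolymer melts, Sakata, Mishina, Ogawa, Ishihara, Koda, Ozawa, and Shimokawa~\cite{SMOIKOS} studied decompositions into any number $n$ of handlebodies along a simple polyhedron.
Their main result \cite[Theorem~3.5]{SMOIKOS} is that these decompositions are stably equivalent.
Ogawa~\cite{Ogawa} later obtained a version for four handlebodies meeting along a multibranched surface.

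These three proofs first use the Reidemeister--Singer theorem to match one handlebody, and then match the others by sliding handles.
To control the handles, Koenig uses the classification of Heegaard splittings of handlebodies, while \cite{SMOIKOS} and \cite{Ogawa} construct systems of cancelling disks.
The proof in \cite{SMOIKOS} also quotes Koenig's theorem for $n=3$, and for $n\geq4$ it begins with an induction over pairs of handlebodies that makes $n-2$ of them disjoint.

In this paper, we reprove the theorem of \cite{SMOIKOS}, with the same hypotheses and the same operations (Theorem~\ref{thm:main}).
The new point is to put the extra handlebodies in position \emph{before} using the Reidemeister--Singer theorem.
Every handlebody is a product $S\times[0,1]$.
We let one neighbor cover its bottom and another cover the rest of its boundary.
All but two of the handlebodies then become neighborhoods of graphs on a Heegaard surface.
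Once the two Heegaard surfaces agree, it suffices to enlarge all these graphs to a single graph containing them.
Every modification other than a Heegaard stabilization is an instance of one lemma (Lemma~\ref{lem:absorb}).

Two ingredients come from the earlier proofs.
Enlarging one handlebody until its exterior is a handlebody, as in our Step~1, is done in both \cite{Koenig} and \cite{SMOIKOS}.
Spreading handlebodies in layers over the Heegaard surface, as in our Step~4, is done for one layer in \cite{Koenig} and for several in \cite{SMOIKOS}.

Section~\ref{sec:decomp} recalls handlebody decompositions and singles out the flat ones.
Section~\ref{sec:stab} describes the operations and proves the lemma and the theorem.

\section{Handlebody decompositions}\label{sec:decomp}

All spaces and maps are piecewise linear, and $M$ is a closed, connected, orientable $3$-manifold.
We write $N(X)$ for a regular neighborhood of $X$ in $M$, and $N(X;Y)$ for one in $Y$.
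These are second derived neighborhoods in a triangulation in which all polyhedra under discussion are subcomplexes.
Different choices are related by an ambient isotopy preserving those polyhedra; see~\cite{RS}.
If $Y$ is a compact $3$-manifold and $X\subset\partial Y$, then $N(X;Y)$ can be taken to be $N(X;\partial Y)\times[0,1]$ in a collar of $\partial Y$.
Removing it therefore does not change the homeomorphism type of $Y$.

\subsection{Simple proper decompositions}

A compact polyhedron $P\subset M$ is \emph{simple} if the link in $P$ of each point is a circle, a theta graph, or the complete graph on four vertices.
Such points are called \emph{nonsingular points}, \emph{triple points}, and \emph{true vertices}, respectively.
The components of the set of nonsingular points are the \emph{sectors}.
The remaining points form the \emph{singular graph}.

\begin{dfn}[{\cite[Definition~2.1 and Remark~2.2]{SMOIKOS}}]
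A \emph{simple proper handlebody decomposition} $\cH=(H_1,\ldots,H_n;P)$ of $M$ consists of a connected simple polyhedron $P\subset M$, called the \emph{partition}, and handlebodies $H_1,\dots,H_n\subset M$ such that:
\begin{enumerate}
\item the components of $M\setminus P$ are the interiors of $H_1,\dots,H_n$;
\item the two sides of each sector belong to different handlebodies.
\end{enumerate}
Two such decompositions are \emph{equivalent} if one ambient isotopy carries each handlebody of the first to the handlebody of the second with the same index.
\end{dfn}

From now on we simply say \emph{decomposition}, and we put $F_{ij}=H_i\cap H_j$.
Exactly two, three, or four handlebodies meet at a nonsingular point, a triple point, or a true vertex, respectively.
Thus $n\geq2$, and a decomposition with $n=2$ is a Heegaard splitting.

\subsection{Flat decompositions}

\begin{dfn}\label{dfn:flat}
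Let $(V,W)$ be a Heegaard splitting of $M$ with surface $\Sigma$.
Let $G_3,\dots,G_n\subset\Sigma$ be pairwise disjoint connected graphs, where a single point counts as a graph.
The decomposition given by
\[
H_1=V,\qquad H_j=N(G_j;W)\quad(3\leq j\leq n),\qquad H_2=\cl\bigl(W\setminus(H_3\cup\dots\cup H_n)\bigr)
\]
is said to be \emph{flat over $(V,W)$}, with graphs $G_3,\dots,G_n$.
\end{dfn}

Up to equivalence, we may take $H_j=S_j\times[0,1]$ in any prescribed collar of $\Sigma$ in $W$, where $S_j$ is an arbitrarily thin regular neighborhood of $G_j$ in $\Sigma$.
The case in which $n=3$ and $G_3$ is a point is the first example in \cite[Section~2]{Koenig}.

\begin{lem}\label{lem:flat}
Let $(H_1,\dots,H_n;P)$ be a decomposition in which $H_3,\dots,H_n$ are pairwise disjoint.
Suppose that for each $j\geq3$ the pair $(H_j,F_{1j})$ is homeomorphic to $(S_j\times[0,1],S_j\times\{0\})$, where $S_j$ is a compact connected surface with nonempty boundary.
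Then the decomposition is flat.
\end{lem}

\begin{proof}
Put $W=H_2\cup\dots\cup H_n$, the exterior of $H_1$.
For $j\geq 3$, the product $H_j$ is a regular neighborhood in $W$ of a spine $G_j$ of the surface $F_{1j}\subset\partial W$.
Removing these neighborhoods from $W$ leaves $H_2$, so $W$ is homeomorphic to $H_2$.
Hence $(H_1,W)$ is a Heegaard splitting, and the decomposition is flat over it.
\end{proof}

\section{Stable equivalence}\label{sec:stab}

\subsection{Stabilizations and moves}

Let $\cH=(H_1,\dots,H_n;P)$ be a decomposition and $K\subset P$ a compact subpolyhedron.
We say that \emph{$H_i$ absorbs $K$} when we make the replacements
\[
H_i\ \longmapsto\ N(H_i\cup K),\qquad
H_l\ \longmapsto\ \cl\bigl(H_l\setminus N(H_i\cup K)\bigr)\quad(l\neq i).
\]
For $l\neq i$, the piece $H_l$ only loses a regular neighborhood of a subpolyhedron of its boundary, so it remains a handlebody.
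If $K$ is empty, the absorption adds a collar to $H_i$ and is realized by an isotopy.

The following are the operations of \cite[Definitions~3.1 and~3.4]{SMOIKOS}, with the pictures given there put into words.
The moves in (3)--(5) are due to Matveev and Piergallini; see \cite{Matveev,Piergallini}.

\begin{dfn}\label{dfn:ops}
In each item, different letters denote different indices.
\begin{enumerate}[leftmargin=*]
\item \emph{Type-$0$ stabilization.}
Choose a boundary-parallel arc in $H_i$ with both ends in $\inte F_{ij}$, and transfer its regular neighborhood from $H_i$ to $H_j$.
\item \emph{Type-$1$ stabilization.}
$H_i$ absorbs a properly embedded arc in $F_{jk}$ whose ends are triple points on $H_i$.
\item \emph{$0$-$2$ move.}
$H_i$ absorbs a properly embedded arc in $F_{jk}$ that joins a triple point on $H_i$ to a triple point on $H_l$.
This creates a \emph{bigon} of $F_{il}$, that is, a disk component containing exactly two true vertices.
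\item \emph{$2$-$0$ move.}
$H_i$ absorbs a bigon of $F_{jk}$ with one side on $H_i$ and the other on $H_l$.
The bigon disappears and $F_{il}$ gains a band.
This is the inverse of the $0$-$2$ move along an arc across that band.
\item \emph{$2$-$3$ move.}
$H_i$ absorbs an edge of the singular graph in $H_j\cap H_k\cap H_l$ that joins a true vertex on $H_i$ to a true vertex on $H_m$.
These two vertices are replaced by the three corners of a new triangle of $F_{im}$.
\end{enumerate}
\end{dfn}

Each operation produces a decomposition.
We write $\cH\to\cH'$ if a finite sequence of these operations turns $\cH$ into a decomposition equivalent to $\cH'$.
This relation is transitive.

For $n=2$, a type-$0$ stabilization is the usual stabilization of a Heegaard splitting.
Up to equivalence, its result does not depend on the arc, so it can be performed in a small ball around any point of the surface.
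We use the following classical theorem.

\begin{thm}[Reidemeister~\cite{Reidemeister}, Singer~\cite{Singer}; see also \cite{Laudenbach}]\label{thm:RS}
Let $(V,W)$ and $(V',W')$ be Heegaard splittings of $M$.
After each is stabilized a suitable finite number of times, there is an ambient isotopy carrying $V$ to $V'$ and $W$ to $W'$.
\end{thm}

\subsection{Absorption lemma}

Below, a \emph{collapse} is a simplicial collapse in some triangulation of $M$ in which the polyhedra involved are subcomplexes.

\begin{lem}\label{lem:absorb}
Let $\cH=(H_1,\dots,H_n;P)$ be a decomposition and $K\subset P$ a compact subpolyhedron.
Suppose that $H_i\cup K$ is connected and collapses onto the union of $H_i$ and a graph.
Then the absorption of $K$ by $H_i$ is realized by isotopies, type-$1$ stabilizations, and $0$-$2$, $2$-$0$, and $2$-$3$ moves.
In particular, its result is a decomposition.
\end{lem}

\begin{proof}
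Starting from $H_i$, first build the graph one $1$-simplex at a time, and then run the collapse backwards.
This gives a chain of subcomplexes from $H_i$ to $H_i\cup K$, in which each term $L$ is enlarged by adding one of the following:
\begin{enumerate}[label=(\alph*)]
\item a $1$-simplex $e$ with exactly one end in $L$, together with its other end $v$;
\item a $1$-simplex $e$ with both ends in $L$;
\item a $2$-simplex $t$ with exactly two sides in $L$, together with its third side $e$.
\end{enumerate}
Assume inductively that $H_i$ has been enlarged to $N(L)$.
Outside $N(L)$ the partition is still $P$.
Put $\alpha=\cl(e\setminus N(L))$, which is an arc.
In case~(c), put $D=\cl(t\setminus N(L))$, which is a disk bounded by $\alpha$ and an arc on $\partial N(L)$.
To pass to the next term of the chain, the current $H_i=N(L)$ must absorb $\alpha$ in cases~(a) and~(b), and $D$ in case~(c).
The interior of $e$ consists either of nonsingular points or of triple points, and we call $e$ \emph{nonsingular} or \emph{singular} accordingly.

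\smallskip\noindent
\emph{Case} (a).
The arc $\alpha$ runs from $H_i$ to $v$, and $H_i$ is not among the handlebodies meeting at $v$.
There are four possibilities.
\begin{itemize}[leftmargin=*]
\item If $v$ is a point of the same kind as the interior points of $e$, the absorption is an isotopy that pushes $H_i$ along $\alpha$.
\item If $e$ is nonsingular and $v$ is a triple point, it is a $0$-$2$ move.
\item If $e$ is singular and $v$ is a true vertex, it is a $2$-$3$ move.
\item If $e$ is nonsingular and $v$ is a true vertex, reroute $\alpha$ inside a small ball around $v$, so that it first reaches an edge bordering its sector and then follows that edge to $v$.
This does not change the regular neighborhood being absorbed.
So the absorption is a $0$-$2$ move followed by a $2$-$3$ move.
\end{itemize}

\smallskip\noindent
\emph{Case} (b).
If $e$ is nonsingular, the absorption is a type-$1$ stabilization.
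If $e$ is singular, push a copy $\alpha'$ of $\alpha$ slightly into an adjacent sector, keeping its ends on $H_i$.
Perform a type-$1$ stabilization along $\alpha'$.
The strip between $\alpha'$ and $\alpha$ becomes a bigon with one side on $H_i$, and $H_i$ absorbs it by a $2$-$0$ move.
Altogether $H_i$ has gained a regular neighborhood of the thin strip, which is also a regular neighborhood of $\alpha$.
(This pair of operations also appears in Step~0 of the proof in \cite{SMOIKOS}.)

\smallskip\noindent
\emph{Case} (c).
If $e$ is nonsingular, the absorption is an isotopy that pushes $H_i$ across $D$ within its sector.
If $e$ is singular, then $D$ is a bigon with one side on $H_i$, and the absorption is a $2$-$0$ move.
\end{proof}

\begin{rem}\label{rem:collapse}
We will check the hypothesis of Lemma~\ref{lem:absorb} as follows.
Let $A$ be a subcomplex of a compact triangulated surface $F$, and suppose that every component of $F\setminus A$ meets $\partial F$.
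Working inwards from $\partial F$, we can collapse the $2$-simplices outside $A$ one at a time, each through a side not in $A$.
Thus $F$ collapses onto the union of $A$ and a graph.
\end{rem}

\subsection{The stable equivalence theorem}

\begin{thm}[{\cite[Theorem~3.5]{SMOIKOS}}]\label{thm:main}
Let $\cH$ and $\cH'$ be simple proper handlebody decompositions of $M$, each with $n$ handlebodies.
Then they can be made equivalent by applying to each a finite sequence of stabilizations of types $0$ and $1$ and of $0$-$2$, $2$-$0$, and $2$-$3$ moves.
\end{thm}

\begin{proof}
For $n=2$ this is Theorem~\ref{thm:RS}, so let $n\geq3$.
The proof has four steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item $H_1$ absorbs the $1$-skeleton of $P$. The other handlebodies then meet one another only in disks.
\item $H_2$ absorbs the top and sides of each of $H_3,\dots,H_n$. The decomposition becomes flat.
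\item Type-$0$ stabilizations make both decompositions flat over the same Heegaard splitting.
\item Each of $H_3,\dots,H_n$ in turn absorbs a punctured copy of the Heegaard surface. The two decompositions become equal.
\end{enumerate}
We describe Steps~1 and~2 for $\cH=(H_1,\dots,H_n;P)$, and apply them to $\cH'$ as well.
Modified objects keep their names.

\medskip\noindent
\underline{Step 1}\quad
Triangulate $M$ with $P$ as a subcomplex.
The $1$-skeleton of $P$ is a connected graph meeting $H_1$, so $H_1$ can absorb it by Lemma~\ref{lem:absorb}.
What remains of the partition outside $H_1$ is one disk in the interior of each $2$-simplex of $P$ that did not lie on $H_1$.
Hence
\[
\Delta=\bigcup_{2\leq j<l\leq n}F_{jl}
\]
is now a union of pairwise disjoint disks, each lying on exactly two of $H_2,\dots,H_n$.

\medskip\noindent
\underline{Step 2}\quad
For each $j\geq3$, write the handlebody $H_j$ as $S_j\times[0,1]$, where $S_j$ is a disk with holes.
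Let
\[
T_j=(S_j\times\{1\})\cup(\partial S_j\times[0,1])
\]
be its top and sides.
This is a connected surface with nonempty boundary.
Finitely many disjoint disks in the connected surface $\partial H_j$ can be isotoped into any nonempty open subset.
We may therefore choose the product structure so that
\[
\Delta\cap H_j\subset\inte T_j .
\]
In particular, the bottom $S_j\times\{0\}$ lies in $\inte F_{1j}$.

We check that $H_2$ can absorb $K=T_3\cup\dots\cup T_n$.
The exterior $H_2\cup\dots\cup H_n$ of $H_1$ is connected, because $M$ and $\partial H_1$ are.
It retracts onto $H_2\cup K$, since each $H_j$ with $j\geq3$ retracts onto $T_j\supset\Delta\cap H_j$.
So $H_2\cup K$ is connected.
Next, $T_j\setminus\Delta$ is connected, contains $\partial T_j$, and is disjoint from $H_2$ and from the other surfaces $T_l$.
By Remark~\ref{rem:collapse}, $H_2\cup K$ collapses onto the union of $H_2$, $\Delta$, and a graph.
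Each disk of $\Delta$ not on $H_2$ is disjoint from $H_2$, and its $2$-simplices can now be collapsed from its boundary.
This leaves the union of $H_2$ and a graph, so Lemma~\ref{lem:absorb} applies.

For $j\geq3$ we have $H_j\cap(H_2\cup K)=T_j$.
The absorption thus transfers exactly a regular neighborhood of $T_j$ from $H_j$ to $H_2$.
The new $H_j$ is $S_j^-\times[0,1-\varepsilon]$, where $S_j^-$ is $S_j$ with a collar of its boundary removed.
It meets $H_1$ exactly in its bottom, and its top and sides lie on $H_2$.
The new $H_3,\dots,H_n$ are pairwise disjoint, since $\Delta\subset K$.
By Lemma~\ref{lem:flat}, the decomposition is flat.

\medskip\noindent
\underline{Step 3}\quad
Now $\cH$ and $\cH'$ are flat over Heegaard splittings $(V,W)$ and $(V',W')$, with graphs $G_j$ and $G_j'$.
Perform a type-$0$ stabilization of $\cH$ in a small ball around a point of $\inte F_{12}$.
The ball misses $H_3,\dots,H_n$, so the result is flat over a stabilization of $(V,W)$, with the same graphs.
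The same holds for $\cH'$.
By Theorem~\ref{thm:RS}, after finitely many such stabilizations and an ambient isotopy of $\cH'$, we have $(V,W)=(V',W')$.
Put $\Sigma=\partial V$.

\medskip\noindent
\underline{Step 4}\quad
Choose a triangulation of $\Sigma$ whose $1$-skeleton $G$ contains all the graphs $G_j$ and $G_j'$.
Choose regular neighborhoods $R_3,\dots,R_n$ of $G$ in $\Sigma$ with $R_{j+1}\subset\inte R_j$.
Choose also a collar $\Sigma\times[2,n+1]\subset W$ with $\Sigma\times\{2\}=\Sigma$.
These choices are made once, for both decompositions.

Let $S_3,\dots,S_n\subset\inte R_n$ be pairwise disjoint regular neighborhoods of $G_3,\dots,G_n$ in $\Sigma$.
For $2\leq k\leq n$, define a decomposition $\cL_k$ by
\[
H_1=V,\qquad
H_j=\begin{cases}
R_j\times[j-1,j] & (3\leq j\leq k),\\
S_j\times[k,k+1] & (k<j\leq n),
\end{cases}
\]
with $H_2$ the closure of the rest of $W$.
Thus $H_3,\dots,H_k$ are stacked in layers on $V$, and $H_{k+1},\dots,H_n$ stand side by side on the top layer.
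By the observation after Definition~\ref{dfn:flat}, $\cL_2$ is equivalent to $\cH$.
We show that $\cL_{k-1}\to\cL_k$ for $3\leq k\leq n$.

The surface $K=R_k\times\{k-1\}$ lies in the partition of $\cL_{k-1}$: it lies on $\partial V$ if $k=3$, and on the top of $H_{k-1}$ if $k>3$.
It is connected and meets $H_k$ in $S_k\times\{k-1\}$.
Each component of $\Sigma\setminus G_k$ contains an open $2$-simplex of $\Sigma$, and hence a point outside $R_k$.
Since $S_k\subset R_k$ is a regular neighborhood of $G_k$, each component of $\Sigma\setminus S_k$ also contains a point outside $R_k$.
It follows that each component of $R_k\setminus S_k$ meets $\partial R_k$.
By Remark~\ref{rem:collapse} and Lemma~\ref{lem:absorb}, $H_k$ can absorb $K$.

After this absorption, $H_k$ is the union of a slab and a bump,
\[
\bigl(R_k^+\times[k-1-\varepsilon,\,k-1+\varepsilon]\bigr)\ \cup\ \bigl(S_k^+\times[k-1+\varepsilon,\,k+\varepsilon]\bigr),
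\]
where $R_k^+$ and $S_k^+$ are $R_k$ and $S_k$ with thin collars added.
For $j>k$, the handlebody $H_j=S_j\times[k-1+\varepsilon,k]$ stands on the slab.
The top and sides of the bump lie in the interior of $F_{2k}$, so an isotopy of this face flattens the bump.
Similarly, an isotopy of the face beneath the slab raises that face to level $k-1$.
Shrinking $R_k^+$ to $R_k$ and rescaling the collar coordinate above level $k-1$ then gives $\cL_k$.

Hence $\cH\to\cL_n$.
But $\cL_n$ depends only on $V$, the collar, and the surfaces $R_3,\dots,R_n$.
The same argument with $G_j'$ in place of $G_j$ therefore gives $\cH'\to\cL_n$, which proves the theorem.
\end{proof}

\end{document}
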